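\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newcommand{\mc}{\mathcal}
\newcommand{\Ropt}{R^{\mathrm{Indv}}_{\mathrm{opt}}}
\theoremstyle{plain} \newtheorem{thm}{Theorem}
\theoremstyle{plain} \newtheorem{lemma}{Lemma}
\theoremstyle{plain} \newtheorem{defn}{Definition}

\title{Coordination Through Individually Shared Randomness:\\ A Greedy Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coordinator shares an independent random string with each of $t$ processors. It broadcasts one message, after which the processors must output approximately i.i.d.\ samples from a given joint distribution. Kurri, Prabhakaran, and Sarwate showed that the optimal rate of this message is $\min_U\max\{I(X_1;\dots;X_t|U),\,I(X_1,\dots,X_t;U)\}$. We give a short, elementary proof of their theorem for every $t$, with finite shared randomness rates, the cardinality bound, and both expressions for the rate. The code is a rejection sampler whose proposals are chosen greedily, and its analysis is one averaging inequality followed by the weak law of large numbers. No binning, Slepian-Wolf decoding, soft covering, or rate elimination is needed. The converse rests on a pointwise inequality and needs no continuity estimates for entropy.
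\end{abstract}

\section{Introduction}
Strong coordination~\cite{CuffPC10} asks how much separated users must communicate for their outputs to be close, in total variation, to independent and identically distributed (i.i.d.) samples from a target distribution. Wyner~\cite{Wyner75} answered this for two processors fed by a common random message. Cuff~\cite{Cuff13} found the trade-off between communication and common randomness for simulating a channel, and Harsha et al.~\cite{Harsha10} treated one-shot channel simulation.

Kurri, Prabhakaran, and Sarwate~\cite{KPS18,KPS21} introduced the \emph{individually shared randomness model}. The processors hold independent random strings, and an omniscient coordinator, who sees all the strings, sends them a common message. The main theorem of~\cite{KPS21} (Theorem~2 there for two processors, and Theorem~6 for $t$ processors) states that the optimal transmission rate is
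\begin{align}
\min_{p(u|x_1,\dots,x_t)}\max\big\{I(X_1;\dots;X_t|U),\,I(X_1,\dots,X_t;U)\big\},\label{eqn:intro}
\end{align}
where the first term is the conditional version of Watanabe's total correlation~\cite{Watanabe60}. For $t=2$, this is the fixed point of the relaxed Wyner's common information of Gastpar and Sula~\cite{GastparS19}.

The proofs of this theorem known to us are those in~\cite{KPS18,KPS21} and that of Managoli and Prabhakaran~\cite{MP24}, who recover the case $t=2$ from bounds for broadcast channel synthesis. All of them use the output statistics of random binning framework of Yassaee et al.~\cite{YassaeeAG14}. They apply its main theorem twice, add Slepian-Wolf decoders, remove some extra shared randomness, and then eliminate auxiliary rates. Their converses bound the entropy of nearly i.i.d.\ sequences and take a limit over perturbed target distributions.

We give a direct proof. It has two main steps.
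\begin{itemize}
\item For the achievability, we build the code one message at a time. An average shows that some choice of the next message accounts for a sufficient part of the target probability that is still missing (Lemma~\ref{lemma:greedy}). Both terms of \eqref{eqn:intro} come out of this single estimate.
\item For the converse, we first correct the output so that it is exactly i.i.d. The total correlation bound then follows from the inequality $p(m|w)\leq 1$ for the coordinator's encoder.
\end{itemize}

Several ingredients are borrowed. Accepting proposals against a residual distribution is the idea of the greedy rejection sampler of Harsha et al.~\cite{Harsha10}, and Flamich and Theis~\cite{FlamichT23} let the proposal of that sampler vary between rounds by truncating it. These samplers draw a fresh candidate in each round. Here the proposal is selected greedily from a family indexed by the auxiliary variable, and all candidates come from shifts of one seed. Averaging over shifts is a classical covering device (see, e.g., Lautemann~\cite{Lautemann83}). Dropping the factor $p(m|w)$ is akin to guessing the transcript in communication complexity (see, e.g., Kerenidis et al.~\cite{KLLRX15}). Correcting a distribution by occasionally describing a sample in full is familiar from exact synthesis~\cite{KumarLG14,YuT20}. The auxiliary variable in the converse, the cardinality argument, and the idea of time-sharing with a constant auxiliary variable follow~\cite{KPS21}.

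Section~\ref{section:def} sets up the model. Section~\ref{section:main} states the theorem and proves the achievability and the converse. The Appendix proves the cardinality bound and the equality of the two expressions for the rate.

\section{Problem Definition}\label{section:def}
\emph{Notation:} All alphabets are finite, logarithms are to base $2$, and $[1:a]=\{1,\dots,\lfloor a\rfloor\}$. We write $X=(X_1,\dots,X_t)$ and $\mc{X}=\mc{X}_1\times\dots\times\mc{X}_t$, where $t\geq2$. A block is $X^n=(X(1),\dots,X(n))$, and its $i$th component is $X_i^n=(X_i(1),\dots,X_i(n))$. The conditional total correlation is
\begin{align*}
I(X_1;\dots;X_t|U):=\sum_{i=1}^tH(X_i|U)-H(X|U).
\end{align*}
The total variation distance is $d(p,q):=\frac12\|p-q\|_1=\sum_x\max\{q(x)-p(x),0\}$.

The model is that of~\cite{KPS21}. Fix a p.m.f.\ $q$ on $\mc{X}$, and let $q^{(n)}$ be its $n$-fold product. The random variables $W_1,\dots,W_t$ are independent, and $W_i$ is uniform on $[1:2^{nR_i}]$. The coordinator sees $W=(W_1,\dots,W_t)$, while processor $P_i$ sees only $W_i$.

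\begin{defn}
An $(n,2^{nR},2^{nR_1},\dots,2^{nR_t})$ \emph{simulation code} is an encoder $p(m|w)$, $m\in[1:2^{nR}]$, together with decoders $p(x_i^n|m,w_i)$, $i\in[1:t]$. Its message $M$ and output $\hat{X}^n$ have the joint p.m.f.
\begin{align}
\Pr(M=m,\hat{X}^n=x^n)=\sum_wp(m|w)\prod_{i=1}^tp(w_i)\,p(x_i^n|m,w_i).\label{eqn:joint}
\end{align}
The \emph{error} of the code is $d(p_{\hat{X}^n},q^{(n)})$.
\end{defn}

\begin{defn}\label{defn:rate}
A tuple $(R,R_1,\dots,R_t)$ of finite rates is \emph{achievable} if it admits simulation codes whose error tends to $0$ as $n\to\infty$. The \emph{optimal transmission rate} $\Ropt$ is the infimum of $R$ over the closure of the set of achievable tuples.
\end{defn}

Besides the weak law of large numbers and the basic properties of entropy, we use two textbook facts.
\begin{itemize}
\item \emph{Maximal coupling.} If $\hat{A}$ has p.m.f.\ $p$, and $p'$ is a p.m.f.\ on the same set, then on an extension of the probability space there is an $A\sim p'$ with $\Pr(A\neq\hat{A})=d(p,p')$.
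\item \emph{Carath\'eodory's theorem.} The convex hull of a compact subset of a $D$-dimensional real affine space is compact, and each of its points is a convex combination of at most $D+1$ points of that subset.
\end{itemize}

\section{Omniscient Coordinator Setting: Individually Shared Randomness}\label{section:main}
\subsection{Results}

\begin{thm}[Kurri, Prabhakaran, and Sarwate~\cite{KPS21}]\label{theorem:main}
For every $t\geq2$ and every p.m.f.\ $q$ on $\mc{X}$,
\begin{align}
\Ropt&=\min\max\big\{I(X_1;\dots;X_t|U),\,I(X;U)\big\}\label{eqn:first}\\
&=\min\max\Big\{I(X_1;\dots;X_t|U),\,\frac1t\big(I(X_1;\dots;X_t|U)+(t-1)I(X;U)\big)\Big\},\label{eqn:second}
\end{align}
where both minima are over $p(u,x)=q(x)p(u|x)$ with $|\mc{U}|\leq|\mc{X}|+2$. Allowing a larger $\mc{U}$ changes neither minimum.
\end{thm}

The case $t=2$ is \cite[Theorem~2]{KPS21}. Equation \eqref{eqn:first}, with the bound $|\mc{U}|\leq|\mc{X}|+t$, is \cite[Theorem~6]{KPS21}.

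The achievability comes from the following one-shot statement, in which $\oplus$ is bitwise XOR.

\begin{lemma}\label{lemma:greedy}
Let $(U,X)\sim p(u,x)$ with $X\sim q$, and let $W$ be uniform on $\{0,1\}^\ell$. For each $u$, let $g_u:\{0,1\}^\ell\to\mc{X}$ be a map, and let $\pi_u$ be the p.m.f.\ of $g_u(W)$. For $\lambda>0$, put
\begin{align*}
\epsilon:=\Pr\big(p(X|U)>\lambda\min\{\pi_U(X),q(X)\}\big).
\end{align*}
Then for every integer $N\geq1$ there are pairs $(u_m,z_m)\in\mc{U}\times\{0,1\}^\ell$, $m\in[1:N]$, and an encoder $p(m|w)$ such that the p.m.f.\ of $g_{u_M}(W\oplus z_M)$ is within total variation distance $\epsilon+\sqrt{\lambda/N}$ of $q$.
\end{lemma}

The intuition is as follows. For a fixed $u$, the processors can sample any product distribution $\pi_u$ on their own, and the coordinator knows what they would output. It examines $N$ such candidates in turn and announces the first one that it accepts. The probability that one round can assign to a point $x$ is limited by the supply $\pi_u(x)$ and by the demand $q(x)$. These two limits give, respectively, the two terms in \eqref{eqn:first}. Independent candidates would use exponentially many shared bits, which Definition~\ref{defn:rate} does not allow. The shifts $z_m$ let one seed serve in all rounds.

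\subsection{Proofs}

\begin{IEEEproof}[Proof of Lemma~\ref{lemma:greedy}]
The encoder runs for at most $N$ rounds and stops as soon as it accepts a candidate. We design the rounds in order. Suppose that the first $m-1$ rounds have been fixed. Let $E$ be the event that none of them accepts, and define
\begin{align*}
r(x)&:=q(x)-\Pr(\text{the value $x$ is accepted in one of these rounds}),\\
s&:=\sum_xr(x)=\Pr(E).
\end{align*}
These probabilities are over $W$ and the encoder's private coins, so $r$ and $s$ are not random. We maintain $0\leq r\leq q$, which holds initially since $r=q$.

Given a pair $(u,z)$, round $m$ proceeds as follows. If $E$ occurs, the encoder computes $Y=g_u(W\oplus z)$ and, using a fresh private coin, accepts it with probability $\min\{1,r(Y)/\pi_u(Y)\}$. Since $\Pr(E,\,Y=x)\leq\pi_u(x)$, this round accepts the value $x$ with probability at most $r(x)$. So every choice of $(u,z)$ preserves $0\leq r\leq q$.

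Let $\alpha(u,z)$ be the probability that round $m$ is reached and accepts. We average it over $u\sim p(u)$ and a uniform $z$, drawn independently of each other and of everything else. Then $W\oplus z$ is uniform and independent of $(E,u)$. Let $\mc{G}$ be the set of pairs $(u,x)$ with $p(u,x)>0$ and $p(x|u)\leq\lambda\min\{\pi_u(x),q(x)\}$. The average of $\alpha$ equals
\begin{align}
s\sum_{u,x}p(u)\min\{\pi_u(x),r(x)\}
&\geq s\sum_{(u,x)\in\mc{G}}p(u)\min\{\pi_u(x),q(x)\}\,\frac{r(x)}{q(x)}\label{eqn:avg1}\\
&\geq\frac{s}{\lambda}\sum_{(u,x)\in\mc{G}}p(u,x)\,\frac{r(x)}{q(x)}\label{eqn:avg2}\\
&\geq\frac{s(s-\epsilon)}{\lambda},\label{eqn:avg3}
\end{align}
where \eqref{eqn:avg1} follows from $0\leq r/q\leq1$, \eqref{eqn:avg2} follows from the definition of $\mc{G}$, and \eqref{eqn:avg3} holds because $\mathbb{E}[r(X)/q(X)]=s$ and the pairs outside $\mc{G}$ contribute at most $\epsilon$ to this expectation. Fix a pair $(u_m,z_m)$ with $\alpha(u_m,z_m)\geq s(s-\epsilon)/\lambda$. This defines round $m$.

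Let $r_N$ and $s_N$ be the values of $r$ and $s$ after $N$ rounds. Since $s$ never increases, if $s_N>\epsilon$ then $\alpha(u_m,z_m)\geq(s_N-\epsilon)^2/\lambda$ in every round. These are the probabilities of $N$ disjoint events, so in all cases
\begin{align*}
s_N\leq\epsilon+\sqrt{\lambda/N}.
\end{align*}
Let $M$ be the accepting round, with $M=1$ if there is none. The p.m.f.\ of $g_{u_M}(W\oplus z_M)$ is at least $q-r_N$ at every point, so its distance from $q$ is at most $s_N$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theorem:main}]
Let $R^*$ be the infimum of $\max\{I(X_1;\dots;X_t|U),I(X;U)\}$ over all $p(u,x)=q(x)p(u|x)$ with $\mc{U}$ finite. Lemma~\ref{lemma:forms} in the Appendix shows that both minima in the theorem equal $R^*$. Here we prove that $\Ropt=R^*$.

For the achievability, fix $p(u|x)$ and numbers $R>R'>\max\{I(X_1;\dots;X_t|U),I(X;U)\}$. We have
\begin{align}
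\mathbb{E}\log\frac{p(X|U)}{\prod_{i=1}^t\pi_i(X_i|U)}<R'
\qquad\text{and}\qquad
\mathbb{E}\log\frac{p(X|U)}{q(X)}<R'\label{eqn:means}
\end{align}
when $\pi_i(x_i|u)=p(x_i|u)$, since the two means are then $I(X_1;\dots;X_t|U)$ and $I(X;U)$. The inequalities are strict. So, for a large enough integer $k$, we can round the p.m.f.'s $\pi_i(\cdot|u)$ to have values in $2^{-k}\mathbb{Z}$ while keeping their supports and \eqref{eqn:means}. Each $\pi_i(\cdot|u)$ is then the p.m.f.\ of a function of $k$ fair bits.

Let $W_i$ consist of $n$ groups of $k$ bits. For each $u^n$, let $g_{u^n,i}$ be the map that turns the $j$th group into a sample from $\pi_i(\cdot|u(j))$, for $j\in[1:n]$. Then
\begin{align*}
g_{u^n}(W):=\big(g_{u^n,1}(W_1),\dots,g_{u^n,t}(W_t)\big)
\quad\text{has the p.m.f.}\quad
\pi_{u^n}(x^n)=\prod_{j=1}^n\prod_{i=1}^t\pi_i(x_i(j)|u(j)).
\end{align*}
Apply Lemma~\ref{lemma:greedy} to these maps and to $n$ i.i.d.\ copies of $(U,X)$, with $\lambda=2^{nR'}$ and $N=\lfloor2^{nR}\rfloor$. Split each shift as $z_m=(z_{m,1},\dots,z_{m,t})$. On receiving $M$, processor $P_i$ outputs $g_{u^n_M,i}(W_i\oplus z_{M,i})$. This is a simulation code with error at most $\epsilon+\sqrt{\lambda/N}$.

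Here $\epsilon$ is the probability that at least one of the two logarithms in \eqref{eqn:means} has an empirical mean above $R'$ over the $n$ copies. It tends to $0$ by the weak law of large numbers. Also, $\lambda/N\to0$. Hence $(R,k,\dots,k)$ is achievable, and $\Ropt\leq R^*$.

For the converse, consider a simulation code with message rate $R$ and error $\delta$. By maximal coupling, there is an $X^n\sim q^{(n)}$ with $\Pr(X^n\neq\hat{X}^n)=\delta$. Regard messages and sequences as distinct symbols, and let
\begin{align*}
V:=\begin{cases}M&\text{if }X^n=\hat{X}^n,\\X^n&\text{otherwise.}\end{cases}
\end{align*}
Conditioning on which case occurs gives
\begin{align}
H(V)\leq1+nR+n\delta\log|\mc{X}|.\label{eqn:HV}
\end{align}

We claim that for each $v$ there are p.m.f.'s $\nu_i(\cdot|v)$ on $\mc{X}_i^n$ such that
\begin{align}
\Pr(V=v,X^n=x^n)\leq\prod_{i=1}^t\nu_i(x_i^n|v)\quad\text{for all }x^n.\label{eqn:dominate}
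\end{align}
If $v$ is a sequence, take the point masses at its components. If $v$ is a message $m$, the left side is at most \eqref{eqn:joint}. Replacing $p(m|w)$ by $1$ there gives \eqref{eqn:dominate} with $\nu_i(x_i^n|m)=\sum_{w_i}p(w_i)p(x_i^n|m,w_i)$. Taking expected logarithms in \eqref{eqn:dominate}, we get
\begin{align}
H(V)+H(X^n|V)\geq\sum_{i=1}^t\mathbb{E}\log\frac{1}{\nu_i(X_i^n|V)}\geq\sum_{i=1}^tH(X_i^n|V),\label{eqn:gibbs}
\end{align}
where the last step follows from the non-negativity of relative entropy.

Let $J$ be uniform on $[1:n]$ and independent of $(V,X^n)$. Put $X=X(J)$ and $U=(V,J,X^{J-1})$, so that $X\sim q$. The chain rule gives $H(X^n|V)=nH(X|U)$. Since conditioning reduces entropy, it also gives $H(X_i^n|V)\geq nH(X_i|U)$. Therefore
\begin{align}
H(V)&\geq nI(X_1;\dots;X_t|U),\label{eqn:conv1}\\
H(V)&\geq H(X^n)-H(X^n|V)=nI(X;U),\label{eqn:conv2}
\end{align}
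where \eqref{eqn:conv1} follows from \eqref{eqn:gibbs}, and the equality in \eqref{eqn:conv2} holds because $X^n$ is exactly i.i.d. Thus $H(V)\geq nR^*$, and \eqref{eqn:HV} yields
\begin{align*}
R\geq R^*-\frac1n-\delta\log|\mc{X}|.
\end{align*}
So $R\geq R^*$ for every achievable tuple, and hence for every limit of such tuples. This shows that $\Ropt\geq R^*$.
\end{IEEEproof}

\section{Conclusion}
We derived the optimal transmission rate of the individually shared randomness model from a greedy rejection sampler and the pointwise bound \eqref{eqn:dominate}. The argument is the same for any number of processors, and the resulting codes have deterministic decoders. The shared randomness rates are finite, as the theorem requires, but we did not try to minimize them. The binning argument of~\cite{KPS21} also gives an inner bound on the trade-off among all the rates for two processors. That bound, and the other models studied there, are outside the scope of this paper. It would be interesting to know whether a greedy construction can reach them too.

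\appendices
\section{Details Omitted From the Proof of Theorem~\ref{theorem:main}}

\begin{lemma}\label{lemma:forms}
The minima in \eqref{eqn:first} and \eqref{eqn:second} are attained and equal $R^*$, both under the bound $|\mc{U}|\leq|\mc{X}|+2$ and under any weaker bound.
\end{lemma}

\begin{IEEEproof}
Let $\mc{S}$ be the set of pairs $(a,b)=(I(X_1;\dots;X_t|U),I(X;U))$ obtained from finite $\mc{U}$. Choosing $U$ amounts to writing $q$ as a finite mixture of p.m.f.'s $\mu=p(\cdot|u)$ on $\mc{X}$. So $(a,b)\in\mc{S}$ if and only if $(q,a,b)$ lies in the convex hull of
\begin{align*}
\Big\{\Big(\mu,\ \sum_{i=1}^tH(\mu_i)-H(\mu),\ H(q)-H(\mu)\Big):\mu\text{ a p.m.f.\ on }\mc{X}\Big\},
\end{align*}
where $\mu_i$ is the $i$th marginal of $\mu$. This is a compact set in an affine space of dimension $|\mc{X}|+1$. By Carath\'eodory's theorem, the convex set $\mc{S}$ is compact, and each of its points is obtained with $|\mc{U}|\leq|\mc{X}|+2$. Both minima may therefore be taken over $\mc{S}$, both are attained, and the first equals $R^*$.

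The second is the minimum of $\max\{a,L(a,b)\}$, where $L(a,b):=(a+(t-1)b)/t$. It is at most $R^*$ because $L(a,b)\leq\max\{a,b\}$. For the reverse inequality, let $(a,b)\in\mc{S}$. If $a\geq b$, then $a\geq R^*$. Suppose that $a<b$. A constant auxiliary variable gives a point $(a_0,0)\in\mc{S}$ with $a_0\geq0$, and
\begin{align*}
a_0-a=\sum_{i=1}^tI(X_i;U)-I(X;U)\leq(t-1)b.
\end{align*}
This says that $L(a_0,0)\leq L(a,b)$. The segment from $(a,b)$ to $(a_0,0)$ lies in $\mc{S}$ and contains a point of the form $(c,c)$. Since $L$ is linear, $R^*\leq c=L(c,c)\leq L(a,b)$.
\end{IEEEproof}

\end{document}
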